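\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\std}{\stackrel{d}{\to}}
\newcommand{\stp}{\stackrel{\P}{\to}}
\allowdisplaybreaks

\begin{document}
\title{Limit laws for the maximum of the periodogram under heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximum modulus of the discrete Fourier transform of an iid sample. For regularly varying tails with index $\alpha\in[1,2)$, Mikosch, Resnick and Samorodnitsky (2000) found a normalization that makes this maximum tight. We determine its exact growth and its limit law, which is totally skewed $\alpha$-stable. The result holds both on the Fourier frequencies and on the whole circle. It is derived from a Gumbel limit for a self-normalized maximum, valid throughout the Feller class. We also prove that Fisher's test for hidden periodicities is asymptotically conservative for every non-degenerate noise distribution, and we give a necessary and sufficient condition for it to be asymptotically exact.
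\end{abstract}
\maketitle

\noindent{\em MSC2020 subject classifications:} Primary 60F05; Secondary 60G70, 62M15, 60B20.

\section{Introduction}
A periodic signal in a time series is usually detected through a peak of the periodogram. To judge whether a peak is significant, one has to know how high the peaks of pure noise can be. This paper answers that question for noise whose variance may be infinite.

Let $(X_t)$ be a real-valued iid sequence with non-degenerate generic element $X$ and sample mean $\ov X_n$. With $q=\lfloor (n-1)/2\rfloor$ and $\om_j=2\pi j/n$ we write
\[
S_n(\om)=\sum_{t=1}^n (X_t-\ov X_n)\,e^{it\om},\qquad M_n=\max_{1\le j\le q}|S_n(\om_j)|,\qquad
g_n=\frac{M_n^2}{\sum_{j=1}^q|S_n(\om_j)|^2}.
\]
The centering has no effect at the Fourier frequencies $\om_j$. Thus $M_n^2/n$ is the maximum of the periodogram, and $g_n$ is the test statistic of Fisher \cite{fisher}. Throughout, $G$ is a Gumbel variable: $\P(G\le y)=\exp(-e^{-y})$.

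\subsection{The finite-variance benchmark}
For standard Gaussian noise the periodogram ordinates are iid exponential, so that
\begin{equation}\label{eq:classical}
M_n^2/n-\log q\std G\qquad\text{and}\qquad q\,g_n-\log q\std G .
\end{equation}
Davis and Mikosch \cite{dm} obtained the Gumbel limit for any $X$ with unit variance and a moment of some order larger than 2. Lin and Liu \cite{ll} relaxed this to $\E[X^2\1(|X|>x)]=o(1/\log x)$. For random signs and the maximum over the whole circle, the order $\sqrt{n\log n}$ is due to Salem and Zygmund \cite{sz} and the constant to Hal\'asz \cite{halasz}.

\subsection{Infinite-variance noise}
Now suppose that $\P(|X|>x)$ is regularly varying with index $-\alpha$, $\alpha\in(0,2)$, and let $n\,\P(|X|>a_n)\to1$. Mikosch, Resnick and Samorodnitsky \cite{mrs} found two regimes. For $\alpha<1$ the maximum, divided by $a_n$, converges in distribution. The reason is that a few large observations dominate, and some frequency aligns all their phases. Bose, Hazra and Saha \cite{bhs} studied the spectral norms of circulant-type matrices in this regime. For $\alpha\in[1,2)$ it is shown in \cite{mrs} that the same sequence is not tight, and a larger normalization is found which restores tightness. To the best of our knowledge, neither the limit law nor the exact growth constant has been determined in this second regime.

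The difficulty is that about $\log n$ observations now have to be partly aligned. This is a large deviation event at each single frequency. The summands have no exponential moments, and a Gaussian approximation is not available.

\subsection{Self-normalization}
Our starting point is an idea of Matsui, Mikosch and Wintenberger \cite{mmw}. They consider sums divided by the moduli $\gamma_{n,p}=(\sum_{t\le n}|X_t|^p)^{1/p}$ and represent the limit by a series of weights and independent marks. The weights carry the heavy tails and determine the normalization. The self-normalized sum is then as integrable as the marks permit. In the iid case the light tails of the ratio go back to Logan et al.\ \cite{lmrs} and the series to LePage, Woodroofe and Zinn \cite{lwz}.

We use this separation at a finite sample size. The weights are the unordered observations, and the marks are the phases $e^{it\om}$ at their random positions. The marks are bounded, so exponential tilting is possible once the weights are fixed. In place of $\gamma_{n,p}$ we normalize by a modulus of Orlicz type, chosen so that the entropy cost of the tilt equals $\log q$.

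Related devices have been used for Fourier sums before. Marcus and Pisier \cite{mp} condition on the weights to bound stable Fourier series. Freedman and Lane \cite{fl} consider Fourier coefficients of permuted data. Knight \cite{knight} and Biswas and Sen \cite{bs} use the series representation to describe the bulk of the spectrum.

\subsection{Goals of this paper}
Section~\ref{sec:prel} introduces a model with fixed, randomly permuted weights. In Section~\ref{sec:perm} we prove a Gumbel limit for its maximum. Three results on iid sequences follow.

First, a self-normalized version of $M_n$, computed from the data alone, converges to $G$ for every distribution in the Feller class (Theorem~\ref{thm:feller}). This class contains the domains of attraction of all stable laws.

Second, we settle the case $\alpha\in[1,2)$ (Theorem~\ref{thm:stable}). For explicit constants $d_n$ with $d_n/a_n\to\infty$,
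\[
M_n-d_n=\gamma_{n,1}-n\,\E[|X|\1(|X|\le a_n)]+o_\P(a_n).
\]
Hence $(M_n-d_n)/a_n$ has a totally skewed $\alpha$-stable limit. The same holds for the maximum over all frequencies. Neither symmetry nor tail balance is assumed.

Third, in Section~\ref{sec:fisher} we find the asymptotic distribution function of $q\,g_n-\log q$ with no assumption on $X$. Fisher's test is always asymptotically conservative, and the second relation in \eqref{eq:classical} holds if and only if
\begin{equation}\label{eq:iff}
\eta(x):=\frac{x^2\,\P(|X|>x)}{\E[X^2\1(|X|\le x)]}=o\Big(\frac1{\log x}\Big),\qquad x\to\infty .
\end{equation}
For comparison, Gin\'e, G\"otze and Mason \cite{ggm} showed that Student's statistic of a centered sample is asymptotically standard normal if and only if $\eta(x)\to0$.

\section{Preliminaries}\label{sec:prel}
The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. Estimates involving $n$ are meant for large $n$.

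\subsection{Bessel functions}
Let $I_l$ be the modified Bessel functions, so that $e^{b\cos\theta}=\sum_{l\in\mathbb Z}I_l(b)e^{il\theta}$. For $b\in\R$ put
\begin{gather*}
\ell(b)=\log I_0(b),\qquad A(b)=\ell'(b)=I_1(b)/I_0(b),\qquad h(b)=bA(b)-\ell(b),\\
v(b)=b^2\ell''(b),\qquad \rho_1(b)=|b|-\ell(b),\qquad \rho_2(b)=b^2/4-\ell(b).
\end{gather*}
Let $\theta_b$ have density $e^{b\cos\theta}/(2\pi I_0(b))$ on $(-\pi,\pi]$. Then $b\cos\theta_b$ has mean $bA(b)$, variance $v(b)$ and characteristic function $\chi_b(s)=I_0((1+is)b)/I_0(b)$. In particular $0<\ell''\le1$, and the even function $h$ increases strictly on $[0,\infty)$.

\begin{lemma}\label{lem:bessel}
The following relations hold uniformly for $b\in\R$.
\begin{enumerate}
\item[1.] $|A(b)|\asymp|b|\wedge1$, \ $1-|A(b)|\asymp(1+|b|)^{-1}$, \ $v(b)\asymp b^2\wedge1$, \ $h(b)\asymp\log(1+b^2)$ and $\rho_1(b)\asymp\log(1+|b|)$.
\item[2.] $\rho_2(b)\asymp b^4\wedge b^2$ and $|b\rho_2'(b)|+|b^2\rho_2''(b)|\le C\rho_2(b)$.
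\item[3.] $\E|b\cos\theta_b-bA(b)|^3\le Cv(b)$. For every $T>0$ there is $c_T>0$ such that $|\chi_b(s)|\le\exp(-c_Ts^2v(b))$ for $|s|\le T$.
\item[4.] $|I_l(b)|\le|A(b)|^{|l|}I_0(b)$ for $l\in\mathbb Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $b>0$. The function $\ell$ is analytic at 0 with $\ell(b)=b^2/4-b^4/64+\cdots$, and a comparison of power series gives $I_0(b)<e^{b^2/4}$. As $b\to\infty$, Laplace's method shows that $I_0(b)\sim e^b/\sqrt{2\pi b}$ and that $b(1-\cos\theta_b)$ converges, in law and with all moments, to half the square of a standard normal variable. Together with continuity this gives 1., 2.\ and the moment bound in 3.

Let $\Xi$ be the difference of two independent copies of $b\cos\theta_b$. For $|s|\le T$,
\[
1-|\chi_b(s)|^2=\E[1-\cos(s\Xi)]\ge cs^2\,\E[\Xi^2\1(|\Xi|\le1/T)].
\]
The last expectation divided by $b^2\wedge1$ is positive and continuous in $b$, with positive limits at $0$ and $\infty$. This proves 3. Finally, $(e^{-b}I_l(b))_{l\in\mathbb Z}$ is the law of the difference of two independent Poisson$(b/2)$ variables. It is therefore log-concave, which gives 4.
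\end{proof}

\subsection{A permutation model}
For each $n$ let $b=(b_1,\dots,b_n)$ be a deterministic real vector and let $\tau$ be a uniform random permutation of $\{1,\dots,n\}$. Define
\[
Z(\om)=\sum_{t}b_te^{i\om\tau(t)},\quad \Lambda=\sum_t\ell(b_t),\quad m=\sum_tb_tA(b_t),\quad\sigma^2=\sum_tv(b_t).
\]
Fix $\kappa\in(0,1]$ and $C_0>0$, and put $\phi(x)=x^2\wedge|x|^\kappa$. In Sections~\ref{sec:prel} and~\ref{sec:perm} we always assume the {\bf size condition}
\begin{equation}\label{eq:B}
\sum_tb_t=0,\qquad\sum_t\phi(b_t)\le C_0\log n.
\end{equation}
Where stated, we also assume the {\bf normalization condition}
\begin{equation}\label{eq:N}
m-\Lambda=\sum_th(b_t)=\log q .
\end{equation}
The index $n$ may run through a subsequence. Hence all limit relations are uniform over the vectors satisfying their hypotheses with given $\kappa,C_0$. Condition \eqref{eq:B} implies $\|b\|_2\le(\log n)^C$ and, for $B\ge1$,
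\begin{equation}\label{eq:Bcons}
\#\{t:|b_t|>B\}\le C_0B^{-\kappa}\log n,\qquad\sum_{|b_t|\le B}b_t^2\le C_0B^2\log n.
\end{equation}
For a function $f$ on $\{1,\dots,n\}$ let $\av f=n^{-1}\sum_uf(u)$. The variance formula for permutation sums reads
\begin{equation}\label{eq:var}
\E\Big|\sum_tb_tf(\tau(t))\Big|^2=\frac n{n-1}\|b\|_2^2\,\av{|f-\av f|^2}\le2\|b\|_2^2\,\|f\|_\infty^2 .
\end{equation}
We write $D(\om)=n^{-1}\sum_{u=1}^ne^{i\om u}$. Then $|D(\om)|\le\pi/(n|\om|)$ for $|\om|\le\pi$.

\begin{lemma}\label{lem:gap}
Assume \eqref{eq:N}. Then $\sigma^2\asymp\log n$ and $c\log n\le m\le(\log n)^C$. Moreover, there are constants $B\ge1$ and $c_1>0$ such that
\begin{equation}\label{eq:gap}
\sum_{|b_t|\le B}|b_t|A(b_t)^2+\sum_{|b_t|>B}|b_t|\le m-c_1\log n .
\end{equation}
\end{lemma}
\begin{proof}
Since $h(x)=o(|x|^\kappa)$ at infinity, there is $B_0$ such that the weights with $|b_t|\le B_0$ contribute at least half of the sum in \eqref{eq:N}. Hence $\sum_{|b_t|\le B_0}(b_t^2\wedge1)\ge c\log n$, and the bounds on $\sigma^2$ and $m$ follow from Lemma~\ref{lem:bessel}. For $B\ge B_0$, the difference between $m$ and the left-hand side of \eqref{eq:gap} equals
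\[
\sum_{|b_t|\le B}|b_tA(b_t)|(1-|A(b_t)|)-\sum_{|b_t|>B}|b_t|(1-|A(b_t)|)\ge(c-CB^{-\kappa})\log n,
\]
with $c,C$ independent of $B$. Choose $B$ large.
\end{proof}

\subsection{Separation of large and small weights}
Let $H=\lceil\exp(\sqrt{\log n})\rceil$. This number is $n^{o(1)}$ and exceeds every power of $\log n$. Put
\[
\cB=\{t:|b_t|>1/H\},\quad\beta=\sum_{t\in\cB}b_t,\quad b_t'=b_t\1(t\notin\cB)+\beta/n,\quad w=\sum_t(b_t')^2 .
\]
By \eqref{eq:B} we have $|\cB|\le H^3$, $|\beta|\le H^2$, $\sum_tb'_t=0$, $|b'_t|\le2/H$ and $w=\sum_{t\notin\cB}b_t^2-\beta^2/n\le C_0\log n$. Consequently, uniformly for bounded complex $z$,
\begin{equation}\label{eq:smallprod}
\prod_{t\notin\cB}I_0(zb_t)=\exp\big(z^2w/4+O(1/H)\big).
\end{equation}
Let $(U_t)_{t\in\cB}$ be iid uniform on $\{1,\dots,n\}$ and independent of a uniform permutation $\tau'$. For complex-valued $f$ define
\[
W_f=\sum_{t=1}^nb'_tf(\tau'(t)),\qquad Y_f=\sum_{t\in\cB}b_t\big(f(U_t)-\av f\big)+W_f .
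\]
Adding a constant to $f$ changes neither quantity. For $f(u)=e^{i\om u}$, $Y_f$ becomes
\[
\wt Z(\om)=\sum_{t\in\cB}b_te^{i\om U_t}+\sum_{t\notin\cB}b_te^{i\om\tau'(t)} .
\]

\begin{lemma}\label{lem:coupling}
There is a coupling such that $\sup_\om|Z(\om)-\wt Z(\om)|\stp0$.
\end{lemma}
\begin{proof}
The $U_t$ are distinct with probability at least $1-H^6/n$. If they are not, put $\tau=\tau'$. If they are, choose a permutation $\varsigma$, depending only on $(U_t,\tau'(t))_{t\in\cB}$, that maps $\tau'(t)$ to $U_t$ for $t\in\cB$ and fixes all points outside $\{U_t,\tau'(t):t\in\cB\}$. Put $\tau=\varsigma\circ\tau'$. Given $(U_t,\tau'(t))_{t\in\cB}$, this permutation is uniform among those with $\tau(t)=U_t$ on $\cB$. Hence $\tau$ is uniform.

For $t\notin\cB$, the event $\tau(t)\ne\tau'(t)$ requires $\tau'(t)\in\{U_s:s\in\cB\}$, which has probability at most $H^3/n$. On the event that the $U_t$ are distinct, the supremum therefore has expectation at most $2H^3n^{-1}\sum_t|b_t|\le2H^3\|b\|_2/\sqrt n\to0$.
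\end{proof}

The small weights behave like Gaussian noise, even after tilting. We prove this by random transpositions, as in Stein's method; cf.\ Chatterjee \cite{chatterjee}.

\begin{lemma}\label{lem:small}
Fix $T>0$. Uniformly for complex $f$ with $\av f=0$ and $\|f\|_\infty\le T$,
\[
\E[e^{W_f}]=e^{w\av{f^2}/2}+O(H^{-1/2})\,e^{w\av{(\Re f)^2}/2}.
\]
\end{lemma}
\begin{proof}
Let $g$ be real with $\av g=0$ and $\|g\|_\infty\le T$. Write $f_t=f(\tau'(t))$ and $g_t=g(\tau'(t))$. Exchanging $\tau'(s)$ and $\tau'(t)$ gives
\[
\E[g_te^{W_f}]=\E\big[g_se^{W_f}\exp\big((b'_t-b'_s)(f_s-f_t)\big)\big].
\]
Multiply by $b'_t/n$, sum over $s,t$ and expand the last exponential to first order. Since $\sum_sg_s=\sum_tb'_t=0$ and $n^{-1}\sum_{s,t}|b'_t|(b'_t-b'_s)^2\le Cw/H$, we get
\begin{equation}\label{eq:stein}
\E[W_ge^{W_f}]=w\av{fg}\,\E[e^{W_f}]+n^{-1}\E[W_fW_ge^{W_f}]+O(w/H)\,\E[e^{\Re W_f}].
\end{equation}
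We have $|W_f|,|W_g|\le T\sqrt{nw}$. For real $f$, \eqref{eq:stein} thus shows that $\log\E[e^{zW_f}]$ has derivative $O(w)$ on $[0,1]$. As $\E[W_f]=0$, it follows that $1\le\E[e^{W_f}]\le e^{Cw}$. This is true for every fixed $T$. For complex $f$, Jensen's inequality now yields
\[
\frac{\E[|W_g|e^{\Re W_f}]}{\E[e^{\Re W_f}]}\le\log\E\big[e^{\Re W_f+W_g}+e^{\Re W_f-W_g}\big]\le C(1+w).
\]
Since $w\le C_0\log n$, the last two terms in \eqref{eq:stein} are $O(H^{-1/2})\,\E[e^{\Re W_f}]$.

Write $f=\varphi+ig$ with real $\varphi,g$. On $[0,1]$ the derivative of $\log\E[e^{zW_\varphi}]$ is $zw\av{\varphi^2}+O(H^{-1/2})$, which proves the lemma for $\varphi$. The function $F(z)=\E[e^{W_\varphi+izW_g}]/\E[e^{W_\varphi}]$ satisfies $F(0)=1$ and
\[
F'(z)=w\big(i\av{\varphi g}-z\av{g^2}\big)F(z)+O(H^{-1/2}),\qquad 0\le z\le1 .
\]
The coefficient of $F(z)$ has non-positive real part. By variation of constants, $F(1)=\exp(iw\av{\varphi g}-w\av{g^2}/2)+O(H^{-1/2})$.
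\end{proof}

\section{The maximum in the permutation model}\label{sec:perm}
\subsection{The Fourier frequencies}
\begin{theorem}\label{thm:perm}
Assume \eqref{eq:B} and \eqref{eq:N}. Then
\[
\max_{1\le j\le q}|Z(\om_j)|-m-\log(\sqrt m/\sigma)\std G,\qquad n\to\infty .
\]
\end{theorem}

By Lemma~\ref{lem:coupling} we may work with $\wt Z$. Fix $y\in\R$ and put
\[
x=m+\log(\sqrt m/\sigma)+y,\qquad E_j=\{|\wt Z(\om_j)|>x\}.
\]
Lemma~\ref{lem:gap} gives $-C\le x-m\le C\log\log n=o(\sigma)$.

We call $(j_1,\dots,j_k)\in\{1,\dots,q\}^k$ {\em free} if $\sum_\nu l_\nu j_\nu\not\equiv0\pmod n$ for all non-zero $l\in\mathbb Z^k$ with $\max_\nu|l_\nu|\le H$. The empty tuple is free. We will twice use the following elementary fact:
\begin{equation}\label{eq:taylor}
\Big|e^z-\sum_{p\le H/2}\frac{z^p}{p!}\Big|\le e^{-H}\qquad\text{for }|z|\le(\log n)^C .
\end{equation}

The first lemma is a sharp large deviation estimate in the style of Bahadur and Ranga Rao \cite{br}. Its local limit step follows the method of Stone \cite{stone}.

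\begin{lemma}\label{lem:free}
Assume \eqref{eq:N} and fix $k\ge1$. Then, uniformly over free tuples, $q^k\,\P(E_{j_1}\cap\dots\cap E_{j_k})\to e^{-ky}$.
\end{lemma}
\begin{proof}
For phases $\psi_1,\dots,\psi_k$ let $P_\nu=\Re(e^{-i\psi_\nu}\wt Z(\om_{j_\nu}))$. The tuple and the phases may depend on $n$, so the limits below are uniform in both.

{\em Step 1: transforms.} Let $\max_\nu|s_\nu|\le T$ and $f(u)=\sum_\nu(1+is_\nu)\cos(\om_{j_\nu}u-\psi_\nu)$. By freeness, the averages $\av{f^p}$, $p\le H$, are the same as if the angles $\om_{j_\nu}u$ were independent and uniform on the circle. In particular $\av f=0$, $\av{f^2}=\sum_\nu(1+is_\nu)^2/2$, $\av{(\Re f)^2}=k/2$, and by \eqref{eq:taylor}
\begin{equation}\label{eq:big}
\av{e^{b_tf}}=\prod_\nu I_0((1+is_\nu)b_t)+O(e^{-H}).
\end{equation}
We have $\E[e^{Y_f}]=\E[e^{W_f}]\prod_{t\in\cB}\av{e^{b_tf}}$. Put $\chi=\prod_{t=1}^n\chi_{b_t}$. From Lemma~\ref{lem:small}, \eqref{eq:smallprod}, \eqref{eq:big} and $|\chi_{b_t}|\le1$ we obtain
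\begin{equation}\label{eq:transform}
e^{-k\Lambda}\,\E\Big[\exp\Big(\sum_\nu(1+is_\nu)P_\nu\Big)\Big]=\prod_\nu\chi(s_\nu)+O(H^{-1/2}).
\end{equation}

{\em Step 2: a local limit theorem.} Define a measure on $\R^k$ by
\[
\Pi_n(\cdot)=(\sigma\sqrt{2\pi})^ke^{-k\Lambda}\,\E\big[e^{P_1+\dots+P_k}\1\big((P_\nu-x)_{\nu\le k}\in\cdot\big)\big].
\]
By Lemma~\ref{lem:bessel} and Lyapunov's theorem, $e^{-isx/\sigma}\chi(s/\sigma)\to e^{-s^2/2}$. The same lemma gives $|\chi(s)|\le\exp(-c_Ts^2\sigma^2)$ for $|s|\le T$. Let $F$ be a Schwartz function whose Fourier transform has compact support. Since $\sigma^kH^{-1/2}\to0$, Fourier inversion, \eqref{eq:transform} and dominated convergence yield
\[
\int F\,d\Pi_n\to\int F(z)\,dz,\qquad\sup_{a\in\R^k}\Big|\int F(z-a)\,\Pi_n(dz)\Big|\le C .
\]
Choose $F\ge0$ with $F\ge1$ on the unit cube. Then we see that $\Pi_n(a+[0,1]^k)\le C$ for all $a$. Every vague limit point of $(\Pi_n)$ is thus a tempered measure that agrees with Lebesgue measure on a dense set of Schwartz functions. Hence $\Pi_n$ converges vaguely to Lebesgue measure. By the bound on cubes, the integrals of continuous, exponentially decaying functions converge as well.

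{\em Step 3: from projections to moduli.} For $a>0$ let $J_a(u)=2u(u^2-a^2)^{-1/2}\1(u>a)$. The substitution $\psi\mapsto\sin\psi$ shows that
\[
\frac1{2\pi}\int_0^{2\pi}J_a(\Re(e^{-i\psi}z))\,d\psi=\1(|z|>a),\qquad z\in\mathbb C .
\]
Fix $\delta>0$ and put $J=\delta^{-1}\int_0^\delta J_{x+a}\,da$. Then
\begin{equation}\label{eq:sandwich}
\1(|z|>x+\delta)\le\frac1{2\pi}\int_0^{2\pi}J(\Re(e^{-i\psi}z))\,d\psi\le\1(|z|>x).
\end{equation}
The function $F(u)=e^{-u}\delta^{-1}\int_0^\delta(u-a)^{-1/2}\1(u>a)\,da$ is continuous, vanishes for $u\le0$ and decays exponentially. Its integral is $\sqrt\pi(1-e^{-\delta})/\delta$. From the definition of $J_a$,
\[
F(u)\le(2x)^{-1/2}e^{-u}J(x+u)\le(1+|u|/x)F(u).
\]
Step 2, \eqref{eq:N} and $x\sim m$ now give
\[
\E\Big[\prod_\nu J(P_\nu)\Big]\sim\Big(\frac{\sqrt x}\sigma\,e^{\Lambda-x}\,\frac{1-e^{-\delta}}\delta\Big)^k\sim\Big(\frac{e^{-y}}q\,\frac{1-e^{-\delta}}\delta\Big)^k .
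\]
Average over the phases and apply \eqref{eq:sandwich}, once for $y$ and once for $y-\delta$. Then let $\delta\downarrow0$.
\end{proof}

Arithmetically related frequencies, such as $\om_j$ and $\om_{2j}$, may remain dependent under the tilt. The next lemma shows that they still do not produce clusters of exceedances.

\begin{lemma}\label{lem:nonfree}
Assume \eqref{eq:N} and fix $r\ge0$. There is $c>0$ such that
\[
\P(E_{j_1}\cap\dots\cap E_{j_r}\cap E_j)\le n^{-r-c}
\]
for all free $(j_1,\dots,j_r)$ and all $j\in\{1,\dots,q\}\setminus\{j_1,\dots,j_r\}$.
\end{lemma}
\begin{proof}
If $|z|>x$, then $\Re(e^{-i\psi}z)\ge m-C$ for one of $\lceil m\rceil$ equally spaced phases $\psi$. By Markov's inequality, for $s\in(0,1]$ the probability is at most
\begin{equation}\label{eq:chernoff}
Cm^{r+1}e^{-(r+s)m}\sup\E[e^{Y_{f+sg}}].
\end{equation}
Here $f(u)=\sum_{\nu\le r}\cos(\om_{j_\nu}u-\psi_\nu)$, $g(u)=\cos(\om_ju-\psi)$, and the supremum is over the phases.

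Let $t\in\cB$. By Lemma~\ref{lem:bessel}, the $l$th Fourier coefficient of $\exp(b_t\sum_\nu\cos(\theta_\nu-\psi_\nu))$ on the $r$-dimensional torus has modulus at most $|A(b_t)|^{\sum_\nu|l_\nu|}I_0(b_t)^r$. By \eqref{eq:taylor}, this function is uniformly within $e^{-H}$ of a trigonometric polynomial with frequencies $\max_\nu|l_\nu|\le H/2$. By freeness, at most one such $l$ satisfies $j+\sum_\nu l_\nu j_\nu\equiv0\pmod n$. It must have $\sum_\nu|l_\nu|\ge2$, because $j\not\equiv0,\pm j_\nu$. Therefore
\[
|\av{g\,e^{b_tf}}|\le A(b_t)^2I_0(b_t)^r+2e^{-H}.
\]
Apply Hoeffding's lemma to $g\in[-1,1]$ under the law on $\{1,\dots,n\}$ proportional to $e^{b_tf}$. Together with \eqref{eq:big} and the trivial bound $|g|\le1$ this gives
\[
\log\av{e^{b_t(f+sg)}}\le r\ell(b_t)+\min\big(s|b_t|A(b_t)^2+s^2b_t^2/2,\ s|b_t|\big)+O(e^{-H/2}).
\]
For the small weights we use $\av{(f+sg)^2}=(r+s^2)/2$. Lemma~\ref{lem:small} and \eqref{eq:smallprod} yield
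\[
\log\E[e^{W_{f+sg}}]\le\sum_{t\notin\cB}\big(r\ell(b_t)+s^2b_t^2/2\big)+O(1).
\]
Take $B$ from Lemma~\ref{lem:gap}. Use the first term of the minimum if $|b_t|\le B$ and the second one otherwise. By \eqref{eq:gap} and \eqref{eq:Bcons},
\[
\log\E[e^{Y_{f+sg}}]\le r\Lambda+sm-(sc_1-s^2C_0B^2/2)\log n+O(1).
\]
Fix a small $s$ and insert this in \eqref{eq:chernoff}. The claim follows since $e^{\Lambda-m}=1/q$ and $m\le(\log n)^C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Consider a $k$-tuple of distinct indices that is not free, and a maximal free subtuple $(j_1,\dots,j_r)$, where $0\le r<k$. Each remaining index $j$ solves a congruence $l_0j+\sum_\nu l_\nu j_\nu\equiv0\pmod n$ with $l_0\ne0$ and all coefficients bounded by $H$. This leaves at most $H(2H+1)^{r+1}$ values for $j$. For given $r$ there are thus at most $n^{r+o(1)}$ such $k$-tuples.

By Lemma~\ref{lem:nonfree}, these tuples contribute $o(1)$ to the $k$th factorial moment of $\sum_{j\le q}\1(E_j)$. The number of free tuples is $(1+o(1))q^k$, so by Lemma~\ref{lem:free} this moment tends to $e^{-ky}$. Hence $\sum_{j\le q}\1(E_j)$ is asymptotically Poisson with mean $e^{-y}$. In particular, it vanishes with probability tending to $\exp(-e^{-y})$.
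\end{proof}

\subsection{Bounds at arbitrary frequencies}
We call $\om$ {\em regular} if $|D(l\om)|\le H^{-5}$ for $1\le l\le H$. Any other frequency lies within $\pi H^5/n$ of a point $2\pi p/l$ with $p\in\mathbb Z$ and $l\le H$. Hence a grid of $n^{1+o(1)}$ equally spaced points on the circle contains at most $n^{o(1)}$ irregular ones. The next lemma does not require \eqref{eq:N}.

\begin{lemma}\label{lem:upper}
\begin{enumerate}
\item[1.] If $\om$ is regular and $a\ge1$, then $\P(|\wt Z(\om)|>a)\le C\sqrt a\,e^{\Lambda-a}$.
\item[2.] Fix $B\ge1$ and $\varepsilon>0$, and let $\Omega_n$ be a set of at most $n^{o(1)}$ frequencies. With probability tending to one,
\[
|\wt Z(\om)|\le(1+|D(\om)|)\sum_{|b_t|>B}|b_t|+\varepsilon\log n\qquad\text{for all }\om\in\Omega_n .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f(u)=\cos(\om u-\psi)$.

{\em Part 1.} By Lemma~\ref{lem:bessel} and $|b_t|\le(\log n)^C$,
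\[
\av{e^{b_tf}}\le I_0(b_t)\Big(1+2\sum_{l\ge1}|A(b_t)|^l|D(l\om)|\Big)\le I_0(b_t)(1+3H^{-4}).
\]
Moreover $|\cB|\le H^3$, $|\beta\av f|\le H^{-3}$ and $\av{(f-\av f)^2}\le(1+H^{-5})/2$. Lemma~\ref{lem:small} and \eqref{eq:smallprod} give $\E[e^{Y_f}]\le2e^\Lambda$. Averaging over $\psi$, we get $\E[I_0(|\wt Z(\om)|)]\le2e^\Lambda$. Now apply Markov's inequality.

{\em Part 2.} The terms $b_t(e^{i\om U_t}-D(\om))$ with $|b_t|>B$ are bounded in total by the first summand. Let $Y_f'$ be $Y_f$ with the indices $|b_t|>B$ removed from the sum over $\cB$. Hoeffding's lemma, Lemma~\ref{lem:small} and \eqref{eq:Bcons} yield $\E[e^{sY'_f}]\le2n^{s^2C_0B^2/2}$ for $0<s\le1$. Choosing $s$ small, we obtain $\P(Y_f'>\frac\varepsilon2\log n)\le n^{-c}$. Take a union bound over $\om\in\Omega_n$ and $\psi\in\{0,\pm\pi/2,\pi\}$.
\end{proof}

\begin{proposition}\label{prop:circle}
Assume \eqref{eq:B} and \eqref{eq:N}, and let $z_n$ satisfy $\|b\|_2\le z_n=o(m)$. Then
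\[
\sup_{|\zeta|\le z_n}\ \sup_\om|Z(\om)+\zeta D(\om)|\le m+o_\P(z_n).
\]
\end{proposition}
\begin{proof}
Note that $z_n\ge\|b\|_2\ge\sigma\ge c\sqrt{\log n}$. The function $Z+\zeta D$ is a trigonometric polynomial of degree $n$. By Bernstein's inequality, its supremum is at most $(1-\pi/m)^{-1}$ times its maximum over $n\lceil m\rceil$ equally spaced points of $(-\pi,\pi]$. It suffices to consider these points. Put $R=(m/z_n)^{3/2}\to\infty$.

Since $Z(0)=0$, \eqref{eq:var} gives
\[
\E\Big[\sup_{|\om|\le R/n}|Z(\om)|^2\Big]\le2\int_{-R/n}^{R/n}\E|Z(\om)Z'(\om)|\,d\om\le8Rz_n^2=o(m^2).
\]
Hence $|Z+\zeta D|$ is uniformly $o_\P(m)$ for $|\om|\le R/n$.

At the other grid points $|D(\om)|\le\pi/R$, so that $|\zeta D(\om)|=o(z_n)$, and we may replace $Z$ by $\wt Z$. By part 1 of Lemma~\ref{lem:upper} and \eqref{eq:N}, the maximum over the regular points is at most $m+C\log\log n$ with probability tending to one. By part 2 with $\varepsilon=c_1$ and \eqref{eq:gap}, the corresponding bound for the irregular points is $m+\pi m/R$. Both bounds are $m+o(z_n)$.
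\end{proof}

\section{Application to iid sequences}\label{sec:iid}
Given the order statistics, the sample $X_1,\dots,X_n$ is a uniformly permuted fixed vector. If $\la$ is a symmetric function of the sample, then $\la S_n$ is conditionally distributed as $Z$ with weights $\la(X_t-\ov X_n)$. We ignore the event that the sample is constant, whose probability tends to zero.

\subsection{The Feller class}
Recall $\eta$ from \eqref{eq:iff}. The law of $X$ belongs to the {\em Feller class} if $\limsup_{x\to\infty}\eta(x)<\infty$. Let $\la_n$ be the unique positive solution of
\[
\sum_{t=1}^nh\big(\la_n(X_t-\ov X_n)\big)=\log q .
\]
The modulus $1/\la_n$ is our self-normalization. Let $m_n$ and $\sigma_n$ be the quantities $m$ and $\sigma$ for the weights $b_t=\la_n(X_t-\ov X_n)$.

\begin{theorem}\label{thm:feller}
If the law of $X$ is non-degenerate and belongs to the Feller class, then
\[
\la_nM_n-m_n-\log(\sqrt{m_n}/\sigma_n)\std G,\qquad n\to\infty .
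\]
\end{theorem}
\begin{proof}
In view of Theorem~\ref{thm:perm} it suffices to show that $\sum_t\phi(b_t)=O_\P(\log n)$ for some $\kappa\in(0,1]$.

Let $Q(\la)=\E[(\la X)^2\wedge1]$. By the Feller condition there is $\kappa\in(0,1]$ such that
\[
\la Q'(\la)=2\la^2\,\E[X^2\1(\la|X|\le1)]\ge2\kappa\,Q(\la)
\]
for almost all small $\la$. Hence $\P(\la|X|>z)\le Q(\la/z)\le z^{-2\kappa}Q(\la)$ for $z\ge1$. Integration gives
\begin{equation}\label{eq:phiQ}
\E[\phi(\la X)]\le2Q(\la)\qquad\text{for small }\la .
\end{equation}

Choose $\ov\la_n\to0$ with $nQ(\ov\la_n)=C_1\log n$, and put $y_t=\ov\la_nX_t$, with average $\ov y$. By \eqref{eq:phiQ}, $\Phi:=\sum_t\phi(y_t)=O_\P(\log n)$. Since $\sum_t|y_t|\le\sqrt{n\Phi}+\Phi^{1/\kappa}$, we also have $n\ov y^2=O_\P(\log n)$. The inequality $\phi(a+a')\le4\phi(a)+4\phi(a')$ then yields
\begin{equation}\label{eq:phibar}
\sum_t\phi(y_t-\ov y)=O_\P(\log n).
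\end{equation}

It remains to show that $\P(\la_n\le\ov\la_n)\to1$ if $C_1$ is large. As $X$ is non-degenerate, there is $\varepsilon>0$ with $\P(|a-X|\ge\varepsilon|a|)\ge\varepsilon$ for all $a\in\R$. Hence $\E[(y_1-y_2)^2\wedge1]\ge cQ(\ov\la_n)$. Furthermore $h(a)+h(a')\ge c((a-a')^2\wedge1)$. By Chebyshev's inequality, with probability tending to one,
\[
\sum_th(y_t-\ov y)\ge c\sum_{t\le n/2}\big((y_{2t}-y_{2t-1})^2\wedge1\big)\ge c\,C_1\log n,
\]
where $c$ does not depend on $C_1$. This exceeds $\log q$ for large $C_1$.
\end{proof}

\begin{remark}\label{rem:lambda}
We also have $\ov\la_n/\la_n=O_\P(1)$. Indeed, $h\le C\phi$, so on $\{\la_n\le\ov\la_n\}$ we have $\log q\le C(\la_n/\ov\la_n)^\kappa\sum_t\phi(y_t-\ov y)$, and \eqref{eq:phibar} applies.
\end{remark}

\subsection{Regularly varying sequences}
Assume that $\P(|X|>x)$ is regularly varying with index $-\alpha$, $\alpha\in[1,2)$. Choose $a_n$ and $u_n$ such that
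\[
n\,\P(|X|>a_n)\to1,\qquad n\,\P(|X|>u_n)\sim\log n,
\]
and define
\begin{equation}\label{eq:dn}
d_n=\inf_{\la>0}\frac{\log q+n\,\E[\log I_0(\la X)\,\1(|X|\le a_n)]}{\la}.
\end{equation}
By the stable limit theorem for $|X|$ (see Feller \cite{feller}, Chapter XVII),
\begin{equation}\label{eq:Tn}
T_n:=\gamma_{n,1}-n\,\E[|X|\1(|X|\le a_n)]\qquad\text{satisfies}\qquad T_n/a_n\std\xi_\alpha .
\end{equation}
Here $\xi_\alpha$ is the totally skewed $\alpha$-stable variable with
\[
\E[e^{is\xi_\alpha}]=\exp\Big(\int_0^\infty\big(e^{isy}-1-isy\1(y\le1)\big)\,\alpha y^{-\alpha-1}dy\Big).
\]
Away from the Fourier frequencies the centering matters. Let $\mu_n$ be any centering with $n(\ov X_n-\mu_n)=O_\P(a_n)$. One can always take $\ov X_n$ or $\E[X\1(|X|\le a_n)]$. One can also take $\E[X]$ if $\alpha>1$, and $0$ if $X$ is symmetric. Put
\[
M_n^*=\sup_{\om\in\R}\Big|\sum_{t=1}^n(X_t-\mu_n)e^{it\om}\Big| .
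\]

\begin{theorem}\label{thm:stable}
Assume that $\P(|X|>x)$ is regularly varying with index $-\alpha$, $\alpha\in[1,2)$.
\begin{enumerate}
\item[1.] We have $d_n/a_n\to\infty$. If $\alpha=1$, then $d_n\sim n\,\E[|X|\1(u_n<|X|\le a_n)]$. If $\alpha\in(1,2)$, then $d_n\sim K_\alpha u_n\log n$, where
\[
K_\alpha=\frac\alpha{\alpha-1}\Big((\alpha-1)\int_0^\infty\frac{I_1(y)}{I_0(y)}\,y^{-\alpha}dy\Big)^{1/\alpha}.
\]
\item[2.] We have $M_n=d_n+T_n+O_\P(u_n\sqrt{\log n})$, and the remainder is $o_\P(a_n)$.
\item[3.] We have $M_n^*=M_n+o_\P(a_n)$.
\end{enumerate}
Consequently $M_n/d_n\stp1$, $M_n^*/d_n\stp1$ and
\[
a_n^{-1}(M_n-d_n,\ M_n^*-d_n)\std(\xi_\alpha,\xi_\alpha),\qquad n\to\infty .
\]
\end{theorem}
\begin{proof}
We use Karamata's theorem and the Potter bounds; see \cite{bgt}. They show that $X$ is in the Feller class, that $Q(\la)\asymp\P(|X|>1/\la)$ for small $\la$, and that $a_n/u_n=(\log n)^{1/\alpha+o(1)}$. In particular $u_n\sqrt{\log n}=o(a_n)$. They also give, for $s>0$,
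\begin{equation}\label{eq:rv}
\frac n{\log n}\,\E[F(sX/u_n)\1(|X|\le a_n)]\to s^\alpha\int_0^\infty F(y)\,\alpha y^{-\alpha-1}dy,
\end{equation}
whenever $F$ is even and continuous with $|F(y)|\le C(y^2\wedge|y|^{\alpha'})$ for some $\alpha'<\alpha$.

{\em Part 1.} Let $\Psi_n^*(\la)$ be the ratio in \eqref{eq:dn}. Its derivative is
\[
\la^{-2}\big(n\,\E[h(\la X)\1(|X|\le a_n)]-\log q\big).
\]
Thus it has a unique minimizer $\la_n^*$, and $d_n=n\,\E[XA(\la_n^*X)\1(|X|\le a_n)]$. By \eqref{eq:rv} and the monotonicity of $h$, we have $\la_n^*u_n\to s_\alpha$, where $s_\alpha^{-\alpha}=\int_0^\infty h(y)\alpha y^{-\alpha-1}dy$.

Let $\alpha>1$ and $\iota=\int_0^\infty A(y)y^{-\alpha}dy$. Integration by parts gives $s_\alpha^{-\alpha}=(\alpha-1)\iota$. By \eqref{eq:rv} for the function $yA(y)$, which is monotone on $(0,\infty)$,
\[
d_n\sim\alpha\,\iota\,s_\alpha^{\alpha-1}u_n\log n=K_\alpha u_n\log n .
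\]
Moreover $u_n\log n/a_n=(\log n)^{1-1/\alpha+o(1)}\to\infty$.

Let $\alpha=1$. We use $0\le xA(\la x)\le\la x^2$ for $|x|\le u_n$ and $0\le|x|-xA(\la x)\le C/\la$ for $|x|>u_n$. This gives
\[
d_n=n\,\E[|X|\1(u_n<|X|\le a_n)]+O(u_n\log n).
\]
For any $z>1$ the ranges $(u_n,zu_n]$ and $(a_n/z,a_n]$ contribute asymptotically $u_n\log n\log z$ and $a_n\log z$ to the main term. That term is therefore of larger order than both $u_n\log n$ and $a_n$.

{\em Part 2.} The function
\[
\Psi_n(\la)=\la^{-1}\Big(\log q+\sum_t\ell\big(\la(X_t-\ov X_n)\big)\Big)
\]
attains its minimum $m_n/\la_n$ at $\la_n$. We have $\ov\la_n\asymp1/u_n$. By the proof of Theorem~\ref{thm:feller} and Remark~\ref{rem:lambda}, both $\la_nu_n$ and its reciprocal are $O_\P(1)$. Theorem~\ref{thm:feller} and Lemma~\ref{lem:gap} give
\[
M_n=\min_\la\Psi_n(\la)+O_\P(u_n\log\log n).
\]
For large $z$, the interval $\mathcal J_n=[1/(zu_n),z/u_n]$ contains $\la_n^*$, and it contains $\la_n$ with probability close to one. It thus suffices to prove, for every fixed $z>1$, that
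\begin{equation}\label{eq:unif}
\sup_{\la\in\mathcal J_n}\la\,\big|\Psi_n(\la)-\Psi_n^*(\la)-T_n\big|=O_\P(\sqrt{\log n}).
\end{equation}

We first remove the sample mean. Since $|\ell'(y)|\le|y|$ and $0<\ell''\le1$,
\[
\Big|\sum_t\big(\ell(\la(X_t-\ov X_n))-\ell(\la X_t)\big)\Big|\le2\la^2\gamma_{n,1}^2/n .
\]
This is $o_\P(1)$ uniformly on $\mathcal J_n$, because $\gamma_{n,1}=O_\P(n^{1+\varepsilon})$ for every $\varepsilon>0$, $u_n=n^{1/\alpha+o(1)}$ and $\alpha<2$. Now write $\ell(y)=|y|-\rho_1(y)$. We obtain
\[
\la\big(\Psi_n(\la)-\Psi_n^*(\la)-T_n\big)=-\Sigma(\la)-n\,\E[\rho_1(\la X)\1(|X|>a_n)]+o_\P(1),
\]
where $\Sigma(\la)=\sum_t(\rho_1(\la X_t)-\E[\rho_1(\la X)])$.

By Lemma~\ref{lem:bessel}, $\rho_1(y)^2+(y\rho_1'(y))^2\le C\phi(y)$. By \eqref{eq:phiQ}, $n\,\E[\phi(\la X)]\le C\log n$ on $\mathcal J_n$. The Cauchy--Schwarz inequality therefore bounds the second term by $C\sqrt{\log n}$. For the same reason the centered sums $\Sigma(\la)$ and $\la\Sigma'(\la)$ have variance $O(\log n)$ on $\mathcal J_n$. Hence
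\[
\E\Big[\sup_{\mathcal J_n}|\Sigma|\Big]\le\E|\Sigma(1/u_n)|+\int_{\mathcal J_n}\E|\la\Sigma'(\la)|\,\frac{d\la}\la\le C\sqrt{\log n},
\]
and \eqref{eq:unif} follows.

{\em Part 3.} Clearly $M_n^*\ge M_n$. With $\zeta=\la_nn(\ov X_n-\mu_n)$ we have $\la_nM_n^*=\sup_\om|\la_nS_n(\om)+\zeta D(\om)|$. Both $|\zeta|$ and $\|b\|_2\le\la_n\gamma_{n,2}$ are $O_\P(\la_na_n)$. By Parts 1 and 2, $m_n/\la_n=M_n+o_\P(a_n)$ and $m_n/(\la_na_n)\stp\infty$. Apply Proposition~\ref{prop:circle} conditionally on the order statistics, with $z_n=C\la_na_n$ and $C$ arbitrarily large. This gives $M_n^*\le m_n/\la_n+o_\P(a_n)$.

The final assertions follow from \eqref{eq:Tn}.
\end{proof}

\begin{example}{\bf Power-law tails.}
Let $\P(|X|>x)\sim x^{-\alpha}$, so that we can take $a_n=n^{1/\alpha}$. Then
\[
\frac{M_n^*}{n^{1/\alpha}(\log n)^{1-1/\alpha}}\stp K_\alpha\quad\text{for }\alpha\in(1,2),\qquad\frac{M_n^*}{n\log\log n}\stp1\quad\text{for }\alpha=1 .
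\]
The maximum is thus deterministic to first order. The stable law appears on the smaller scale $n^{1/\alpha}$.
\end{example}

\begin{example}{\bf Circulant matrices.}
The circulant matrix with first row $(X_t-\mu_n)_{t\le n}$ has spectral norm $\max_{0\le j<n}|\sum_t(X_t-\mu_n)e^{it\om_j}|$. This lies between $M_n$ and $M_n^*$. For $\alpha\in[1,2)$ the norm, centered by $d_n$ and divided by $a_n$, therefore converges in distribution to $\xi_\alpha$.
\end{example}

\section{Conditions for the validity of Fisher's test}\label{sec:fisher}
In this section the law of $X$ is arbitrary. We write $L=\log q$, $V_n^2=\sum_t(X_t-\ov X_n)^2$ and
\[
\Delta_n=\sum_{t=1}^n\rho_2\Big(2\sqrt L\,\frac{X_t-\ov X_n}{V_n}\Big)\ge0 .
\]

\begin{theorem}\label{thm:fisher}
Let $X$ be non-degenerate.
\begin{enumerate}
\item[1.] For every $y\in\R$,
\[
\P(q\,g_n-\log q\le y)-\E\big[\exp(-e^{-y-\Delta_n})\big]\to0,\qquad n\to\infty .
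\]
In particular, $\limsup_n\P(q\,g_n-\log q>y)\le\P(G>y)$.
\item[2.] We have $q\,g_n-\log q\std G$ if and only if \eqref{eq:iff} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
{\em Part 1.} Condition on the order statistics and put $b_t=2\sqrt L(X_t-\ov X_n)/V_n$ and $\Delta=\Delta_n$. Then $\|b\|_2^2=4L$ and $\Lambda=L-\Delta$, and \eqref{eq:B} holds with $\kappa=1$, $C_0=4$. By Parseval's identity,
\[
2\sum_{j\le q}|Z(\om_j)|^2=4nL-|Z(\pi)|^2\,\1(n\text{ even}),
\]
and $\E|Z(\pi)|^2\le8L$ by \eqref{eq:var}. So the event $\{q\,g_n-L\le y\}$ has the form $\{\max_j|Z(\om_j)|\le2L+y+o_\P(1)\}$. It is enough to prove, for every $y$ and every deterministic sequence of such weights, that
\begin{equation}\label{eq:det}
\P\Big(\max_{j\le q}|Z(\om_j)|\le2L+y\Big)-\exp(-e^{-y-\Delta})\to0 .
\end{equation}
Passing to subsequences, we distinguish two cases.

Suppose that $\Delta\ge\log\log n$. By part 1 of Lemma~\ref{lem:upper}, the probability that $|\wt Z(\om_j)|>2L+y-1$ for some regular $\om_j$ is at most $C\sqrt L\,e^{-\Delta}\to0$. At the irregular $\om_j$ we apply part 2 with $B=4$ and $\varepsilon=1/2$, using $D(\om_j)=0$ and $\sum_{|b_t|>4}|b_t|\le L$. By Lemma~\ref{lem:coupling}, both terms in \eqref{eq:det} tend to one.

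Suppose that $\Delta\le\log\log n$, and put $\Delta(\la)=\sum_t\rho_2(\la b_t)$. By Lemma~\ref{lem:bessel}, this function and its first two derivatives are $O(\Delta)$ on $[1/2,2]$. We have $\sum_t\ell(\la b_t)=\la^2L-\Delta(\la)$, hence $\sum_th(\la b_t)=\la^2L+O(\Delta)$. The vector $\la b$ thus satisfies \eqref{eq:N} for some $\la=1+O(\Delta/L)$. For this vector both $m$ and $\sigma^2$ equal $2L+O(\Delta)$, and
\[
m/\la=L(\la+1/\la)-\Delta(\la)/\la=2L-\Delta+O(\Delta^2/L).
\]
Theorem~\ref{thm:perm} yields $\max_j|Z(\om_j)|-2L+\Delta\std G$, which implies \eqref{eq:det}.

{\em Part 2.} By Part 1 the Gumbel limit holds if and only if $\Delta_n\stp0$. Since $\rho_2(b)\asymp b^4\wedge b^2$, this is equivalent to
\begin{equation}\label{eq:kurt}
(\log n)^2\,V_n^{-4}\sum_t(X_t-\ov X_n)^4\stp0 .
\end{equation}
As $V_n\le\gamma_{n,2}$ and $|\ov X_n|\le\gamma_{n,2}/\sqrt n$, \eqref{eq:kurt} implies $\max_t|X_t|/\gamma_{n,2}\stp0$. By O'Brien \cite{obrien}, the latter holds if and only if $V(x)=\E[X^2\1(|X|\le x)]$ is slowly varying, that is, if and only if $\eta(x)\to0$. Both \eqref{eq:iff} and \eqref{eq:kurt} therefore place $X$ in the domain of attraction of the normal law, which we now assume. Neither condition is then affected by a shift, so we also assume $\E[X]=0$.

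There is a sequence $(B_n)$, regularly varying with index $1/2$, such that $nV(B_n)\sim B_n^2$, $\gamma_{n,2}/B_n\stp1$ and $n\ov X_n=O_\P(B_n)$; see \cite{feller,ggm}. Put $x_n=B_n/\sqrt{\log n}$. Then \eqref{eq:kurt} is equivalent to
\begin{equation}\label{eq:fourth}
x_n^{-4}\sum_tX_t^4\stp0,
\end{equation}
and we have
\begin{equation}\label{eq:eta}
\eta(x_n)\log n=(1+o(1))\,n\,\P(|X|>x_n)\,V(B_n)/V(x_n).
\end{equation}

Assume \eqref{eq:fourth}. Then $n\,\P(|X|>x_n)\to0$. It follows that
\[
V(B_n)-V(x_n)\le B_n^2\,\P(|X|>x_n)=o(V(B_n)),
\]
so $\eta(x_n)\log n\to0$ by \eqref{eq:eta}. We have $\eta(x)\le4\eta(x_n)$ on $[x_n,2x_n]$, these intervals cover a half-line, and $\log x_n\sim\frac12\log n$. This proves \eqref{eq:iff}.

Conversely, assume \eqref{eq:iff}. Then $n\,\P(|X|>x_n)\to0$ by \eqref{eq:eta}. Moreover, for a fixed large $x_0$,
\begin{align*}
\frac n{x_n^4}\,\E[X^4\1(|X|\le x_n)]&\le\frac{4n}{x_n^4}\int_0^{x_n}x^3\,\P(|X|>x)\,dx\\
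&\le o(1)+\frac{4nV(B_n)}{x_n^4}\int_{x_0}^{x_n}x\,\eta(x)\,dx .
\end{align*}
The last integral is $o(x_n^2/\log n)$, while $nV(B_n)\sim x_n^2\log n$. Hence the right-hand side tends to zero, and \eqref{eq:fourth} follows.
\end{proof}

\begin{example}
A finite variance is neither necessary nor sufficient for Fisher's test to be asymptotically exact. If $\P(|X|>x)\sim1/(x^2\log x)$, then the variance is infinite, but $V(x)\sim2\log\log x$ and \eqref{eq:iff} holds. If $X$ takes the values $z_k=2^{2^k}$, $k\ge1$, with probabilities proportional to $(kz_k)^{-2}$, then the variance is finite, but \eqref{eq:iff} fails along $x=z_k/2$. For Pareto tails $\P(|X|>x)=x^{-\alpha}$, $x\ge1$, the test is asymptotically exact if and only if $\alpha>2$.
\end{example}

\end{document}
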